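# Scalar composites of three-dimensional QED with a four-fermion interaction at order 1/N²

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric phase of the gauged Nambu–Jona-Lasinio (GNJL) model in 2+1 dimensions is studied near the chiral transition, with all photon and scalar exchanges retained. The exponents $\nu$ and $\gamma$, which govern the mass and the height of the scalar resonance, were previously known to first order in $1/N$, where $N$ is the number of four-component fermions. They are calculated here in closed form at order $1/N^2$, for the GNJL model and for its one- and three-component analogues. The scalar propagator away from criticality and the width of the resonance are also obtained at complete order $1/N$.

## I. Introduction

Massless electrodynamics in 2+1 dimensions (QED₃) with many flavors flows to an infrared fixed point [1]. A sufficiently strong four-fermion coupling $g$ destroys this phase through a continuous chiral transition at $g=g_c$. Gusynin, Hams, and Reenders [2] studied the scalar composites on the symmetric side of this transition. From the ladder equation for the Yukawa vertex they obtained the propagator

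$$
\frac{\Delta_S(0)}{\Delta_S(q)}=1+\left(\frac{q}{m_\sigma}\right)^{\omega},\qquad \omega=\sqrt{1-\frac{128}{3\pi^2CN}},\qquad C\simeq1+\frac1N\left(\frac{184}{9\pi^2}-2\right).\tag{1}
$$

It describes a broad resonance whose mass and height scale as

$$
m_\sigma\propto(g_c-g)^{\nu},\qquad \Delta_S(0)\propto(g_c-g)^{-\gamma},\tag{2}
$$

with $\nu=1/\omega$ (see also Ref. [3]) and $\gamma=1$.

The ladder approximation leaves out the exchange of the composites themselves, which is of the same order in $1/N$ as photon exchange. The complete $1/N$ exponents were found by Gracey [4]. Interest in them revived when Monte Carlo studies of lattice QED₃ found continuous transitions to valence-bond and Néel order [5]. The first of these is described by the GNJL model [6], and the second by its three-component analogue.

The most advanced results for these two theories are those of Zerf *et al.* [7,8]. They include four loops near four dimensions and the scalar anomalous dimension $\eta$ at order $1/N^2$, but $\nu$ only at order $1/N$. Without the gauge field, $\nu$ is known at order $1/N^2$ [9–11]. To our knowledge this order has not been reached in the gauged model.

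In this work we calculate it. For the GNJL model we find

$$
\frac1\gamma=1-\frac{8}{\pi^2N}+\frac{40(80-3\pi^2)}{3\pi^4N^2}+O(N^{-3}),\tag{3}
$$

$$
\frac1\nu=1-\frac{80}{3\pi^2N}+\frac{472(100-9\pi^2)}{27\pi^4N^2}+O(N^{-3}).\tag{4}
$$

We extract $\gamma$ from the logarithms in the static susceptibility, as Ma did for the O(N) model [12]. At zero momentum the external scalar legs are fermion mass insertions. All graphs of the required order then reduce to two-loop bosonic vacuum graphs whose vertices are fermion boxes and triangles. In three dimensions these vertices are elementary functions, a fact used in Ref. [2] for the massless photon box. As usual, we rely on the renormalizability of the $1/N$ expansion [13] and on the resulting scaling relation $\gamma=\nu(2-\eta)$.

The material is arranged in the following way. Section II sets up the expansion, and Sec. III gives the boson propagators at order $1/N$. In Sec. IV we calculate the susceptibility at order $1/N^2$. The exponents and their checks are presented in Sec. V, the resonance is analyzed in Sec. VI, and Sec. VII contains our conclusions. The box and triangle diagrams are evaluated in Appendices A and B. In Appendix C we test them by recovering the known value of $\eta$.

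## II. The effective action of the GNJL model

We write the $N$ four-component fermions as $2N$ two-component spinors and consider the Euclidean Lagrangian

$$
\mathcal L=\frac{F_{\mu\nu}^2}{4e^2}+\bar\psi\left[\gamma_\mu(\partial_\mu+iA_\mu)+\phi_aT_a\right]\psi+\frac{N}{2G}\phi_a\phi_a,\qquad a=1,\dots,n .\tag{5}
$$

Here $n\le3$, and the Hermitian flavor matrices obey

$$
\{T_a,T_b\}=2\delta_{ab},\qquad {\rm tr}\,T_a={\rm tr}\,T_aT_bT_c=0 .\tag{6}
$$

The GNJL model is the case $n=2$, with $\phi=(\sigma,\pi)$ and $g\propto G$. The case $n=3$ is the Néel theory of Ref. [8], whose flavor number is $N_f=N/2$.

As in Ref. [2], the scale $e^2N/8$ serves as an ultraviolet cutoff $\Lambda$. We therefore drop the Maxwell term and restrict all boson momenta to $k<\Lambda$. Fermion loops are regularized gauge invariantly. Integrating out the fermions gives

$$
S_{\rm eff}=\frac N{2G}\int d^3x\,\phi^2+\sum_{j\ge2}\frac{(-1)^j}{j}{\rm Tr}\left[S(i\hat A+\phi_aT_a)\right]^j,\qquad S(p)=\frac1{i\hat p},\tag{7}
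$$

where $\hat p=\gamma_\mu p_\mu$. In the symmetric phase the full scalar propagator has the form

$$
\Delta_S^{-1}(q)=\frac N4\left[q+r+\Sigma(q)-\Sigma(0)\right],\qquad r=\frac4G+\Sigma(0).\tag{8}
$$

The linear divergence of the fermion bubble has been absorbed into $1/G$. We expand at fixed inverse susceptibility $r$, using the propagators

$$
\Delta_0(k)=\frac{4}{N(k+r)},\qquad D_{\mu\nu}(k)=\delta_{\mu\nu}D_0(k),\qquad D_0(k)=\frac{8}{Nk}.\tag{9}
$$

Scalar self-energy insertions are then subtracted at zero momentum. The longitudinal part of $D_{\mu\nu}$ is immaterial, since the vertices of (7) are transverse.

The distance from the transition is

$$
\tau\equiv\frac4G-\frac4{G_c}=r-\left[\Sigma(0)\big|_r-\Sigma(0)\big|_{r=0}\right].\tag{10}
$$

According to Eq. (2), $\tau\propto r^{1/\gamma}$. Our task is to compute (10) through second order in $\epsilon$, where

$$
\epsilon=\frac{8}{\pi^2N},\qquad L=\ln\frac\Lambda r .
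$$

## III. The boson propagators at order 1/N

The cubic vertices of (7) vanish by Eq. (6) and Furry's theorem. At first order we thus need only the box with zero momentum transfer. For later use we define it in a constant background $\phi_a=M\delta_{a1}$, where $S^{-1}(p)=i\hat p+MT_1$:

$$
\mathcal B=\frac1{4N}\sum_{X,Y}\left\langle\int\!\frac{d^3l}{(2\pi)^3}\,{\rm tr}\Big[2S_lXS_{l+q}YS_{l+q+k}YS_{l+q}X+S_lXS_{l+q}YS_{l+q+k}XS_{l+k}Y\Big]\right\rangle .\tag{11}
$$

The brackets denote the average over the angle between $q$ and $k$. The vertex $X$ runs over the $T_a$. The vertex $Y$ runs over the $T_b$ (subscript $S$) or over $i\gamma_\mu$ (subscript $A$).

Let

$$
P=\max(q,k),\qquad t=\frac{\min(q,k)}{P},\qquad w=\frac{\sinh^{-1}t}{\sqrt{1+t^2}},\qquad \bar w=\frac{d(tw)}{dt}=\frac{w+t}{1+t^2}.
$$

In Appendix A we show that

$$
\mathcal B_{S,A}=\frac{nK_{S,A}}{8P}+\frac{M^2h_{S,A}}{16P^3}+O(|M|^3).\tag{12}
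$$

The massless kernels are

$$
\begin{aligned}
K_S&=2-\frac{nt}3-(2-n)w,\\
K_A^<&=\frac2t-\frac t3-\Big(1+\frac2{t^2}\Big)w,\qquad K_A^>=-2+\frac{11t}{3}-(1+2t^2)w .
\end{aligned}\tag{13}
$$

The superscripts $<$ and $>$ refer to $k<q$ and $k>q$, with $k$ the photon momentum.

The scalar self-energy is

$$
\Sigma(q)=\frac\epsilon2\int_0^\Lambda\frac{k^2dk}{k+r}\frac{K_S}{P}+\epsilon\int_0^\Lambda k\,dk\,\frac{K_A}{P}.\tag{14}
$$

At zero momentum this gives

$$
\Sigma(0)=\epsilon\int_0^\Lambda\frac{k\,dk}{k+r}-2\epsilon\int_0^\Lambda dk,\qquad \tau=r\,[1+\epsilon L+O(\epsilon^2)].\tag{15}
$$

Up to terms suppressed by $\Lambda$, the subtracted self-energy is

$$
\Sigma(q)-\Sigma(0)=\epsilon\left[a_1qL+rF(q/r)\right],\qquad
F(y)\xrightarrow[y\to\infty]{}y(a_0-a_1\ln y)+c_1\ln y+c_0 .\tag{16}
$$

To find the constants we write $k^2/(k+r)=k-rk/(k+r)$, split the integral at $k=q$, and use Eq. (A8). Below, "f.p." means that the $1/t$ term of the integrand is omitted. Scalar exchange gives $a_1^S=n/3-1$, $c_1^S=1$, and

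$$
\begin{aligned}
a_0^S&=\frac12\,{\rm f.p.}\!\int_0^1\!dt\Big[tK_S-2+\frac{K_S-2}{t^2}\Big]=-\frac12-\frac n{18},\\
c_0^S&=-\frac12\int_0^1\!dt\Big[K_S+\frac{K_S-2}{t}\Big]=-1+\frac n4+\frac{(2-n)\pi^2}{16}.
\end{aligned}\tag{17}
$$

Photon exchange gives $a_1^A=8/3$, $c_1^A=c_0^A=0$, and

$$
a_0^A={\rm f.p.}\!\int_0^1\!dt\Big[tK_A^<+2+\frac{K_A^>+2}{t^2}\Big]=\frac{35}9-\frac{\pi^2}4 .\tag{18}
$$

The inverse photon propagator is $(Nk/8)[C+\delta(k)]$. Here $C=1+(23/9-\pi^2/4)\epsilon$ is the constant of Eq. (1), and $\delta$ is due to scalar exchange:

$$
\delta(k)=\frac{n\epsilon}{2k}\int_0^\Lambda\frac{q^2dq}{q+r}\frac{K_A}{P}.
$$

For $r\ll k\ll\Lambda$,

$$
\delta(k)\simeq\frac{n\epsilon}2\int_0^1\!dt\left[tK_A^>+\frac{K_A^<}{t^2}-\frac rk\Big(K_A^>+\frac{K_A^<}{t}\Big)\right]=n\epsilon\left(-\frac29+\frac r{2k}\right).\tag{19}
$$

## IV. The susceptibility at order 1/N²

The effective potential of the background field is $U(M)=U(0)+NrM^2/8+\dots$. A term $U_2M^2$ in it therefore contributes $8U_2/N$ to $\Sigma(0)$. The two-loop graphs of the theory (7) are

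$$
N\!\int\!\!\!\int\Delta_0(q)\left[\Delta_0(k)\mathcal B_S+2D_0(k)\mathcal B_A\right]
-\frac1{12}\int\!\!\!\int|\Gamma_{abc}|^2\Delta_0\Delta_0\Delta_0-\frac14\int\!\!\!\int|\Gamma_{\mu\nu}|^2\Delta_0D_0D_0 .\tag{20}
$$

Each integration carries the measure $d^3k/(2\pi)^3$. The $\phi\phi\phi$ and $\phi AA$ triangles $\Gamma_{abc}$ and $\Gamma_{\mu\nu}$ are of order $M$. We have omitted graphs with photon lines only, because they do not depend on $r$ and drop out of Eq. (10).

The factor $M^2$ can come from three places:

- (A) a boson propagator;
- (B) the box;
- (C) the two triangles.

All the resulting integrals converge in the infrared. We write the contribution of each graph to $\tau/r$ as

$$
\epsilon^2\left(d_iL^2-b_iL+{\rm const}\right).\tag{21}
$$

### A. Self-energy insertions

Taking $M^2$ from a boson propagator reproduces the graphs (15) with a corrected internal line. The scalar line adds to $\tau$ the $r$-dependent part of

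$$
\epsilon\int_0^\Lambda dk\,\frac{k\,[\Sigma(k)-\Sigma(0)]}{(k+r)^2}.
$$

We insert Eq. (16). For the first term we use $\int_0^\Lambda k^2dk/(k+r)^2\simeq\Lambda-2rL+r$. The logarithms in the second term follow from the large-$y$ form of $F$ and equal $r[(a_1+c_1/2)L^2+(c_0-2a_0)L]$. The terms $\Lambda L$ cancel between the two. Hence $d_i=c_1/2-a_1$ and $b_i=2a_0-a_1-c_0$. For scalar and photon exchange, respectively,

$$
d_1=\frac32-\frac n3,\quad b_1=1-\frac{25n}{36}-\frac{(2-n)\pi^2}{16};\qquad d_2=-\frac83,\quad b_2=\frac{46}9-\frac{\pi^2}2 .\tag{22}
$$

The corrected photon line adds $2\epsilon\int dk\,\delta(k)$ to $\Sigma(0)$. The $r/k$ term of Eq. (19) then gives

$$
d_3=0,\qquad b_3=n .\tag{23}
$$

### B. Mass insertions in the box

The $M^2$ terms of Eq. (12) are (Appendix A)

$$
\begin{aligned}
h_S&=-\frac{8n^2t}5-\frac{32}t+\frac{8n}3\Big(t+\frac1t\Big)+4n(2-n)\bar w+8n\Big(1+\frac1{t^2}\Big)w,\\
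h_A^<&=n\Big[-\frac{8t}5-\frac{40}{3t}+4\Big(1+\frac2{t^2}\Big)\bar w-\frac{8w}{t^2}\Big]+\frac{32}t+\frac{8t}3+8w-\frac{16w}{t^2},\\
h_A^>&=n\Big[-\frac{8t}5-\frac{40t}{3}+4(1+2t^2)\bar w-8w\Big]+\frac{104}{3t}+\frac{8w}{t^2}-16w .
\end{aligned}\tag{24}
$$

Their contribution to $\Sigma(0)$ is

$$
\frac{\epsilon^2}{16}\int_0^\Lambda\!\!\int_0^\Lambda\frac{dq\,dk}{P^3}\,\frac{q^2}{q+r}\left[\frac{k^2h_S}{2(k+r)}+2k\,h_A\right].\tag{25}
$$

We use $q^2/(q+r)=q-rq/(q+r)$ on each scalar line. The term with two explicit factors of $r$ converges in the ultraviolet and contains no logarithm. In the terms with one factor we need

$$
q\int_0^\Lambda\frac{k\,dk}{P^3}\,h=h_*\ln\frac\Lambda q+h_f+O\Big(\frac{q^2}{\Lambda^2}\Big),\qquad h_f={\rm f.p.}\!\int_0^1dt\,(t\,h^<+h^>),
$$

where $h_*$ is the coefficient of $1/t$ in $h^>$ as $t\to0$. With the help of Eq. (A8) we find

$$
\begin{aligned}
h_*^S&=\frac{32n}3-32,& h_f^S&=-32+\frac{116n}9-\frac{16n^2}3+n\pi^2,\\
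h_*^A&=\frac{128}3,& h_f^A&=-\frac{40n}3+\frac{296}9-2\pi^2 .
\end{aligned}
$$

The remaining integration over $dq/(q+r)$ produces $h_*L^2/2+h_fL$. This enters $\tau/r$ with weight $\epsilon^2/16$ for $h_S$ and $\epsilon^2/8$ for $h_A$. Therefore

$$
d_4=\frac n3-1,\quad b_4=2-\frac{29n}{36}+\frac{n^2}3-\frac{n\pi^2}{16};\qquad d_5=\frac83,\quad b_5=\frac{5n}3-\frac{37}9+\frac{\pi^2}4 .\tag{26}
$$

### C. Graphs with three boson lines

Let $k_1,k_2,k_3$ be the magnitudes of the three momenta, and let $k_s=k_1+k_2+k_3$. Define

$$
g_1=\frac{k_1^2-(k_2-k_3)^2}{k_1k_2k_3},
$$

with $g_2$ and $g_3$ obtained by cyclic permutation. In Appendix B we find

$$
|\Gamma_{abc}|^2=\frac{N^2M^2}4R_S,\qquad |\Gamma_{\mu\nu}|^2=N^2M^2R_A,
$$

$$
R_S=n\sum_ig_i^2+2\sum_{i<j}g_ig_j,\qquad R_A=\Big(\frac2{k_s}-\frac{g_1}2\Big)^2+\frac4{k_s^2}.\tag{27}
$$

In $R_A$ the scalar carries the momentum $k_1$. The two-loop measure is $k_1k_2k_3\,dk_1dk_2dk_3/(8\pi^4)$, restricted by the triangle inequalities. The contribution to $\Sigma(0)$ is thus

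$$
-\epsilon^2\int dk_1dk_2dk_3\left[\frac{R_S}{48}\prod_i\frac{k_i}{k_i+r}+R_A\frac{k_1}{k_1+r}\right].\tag{28}
$$

We expand to first order in $r$. In the first term the three insertions are equal by symmetry. Set $k_{2,3}=k_1(\xi\pm\zeta)/2$. The integral over $dk_1/k_1$ gives $L$, and the remaining integrals converge, so that $d_6=d_7=0$. With $\iint=\int_1^\infty d\xi\int_0^1d\zeta$ and Eq. (B4),

$$
\begin{aligned}
b_6&=\iint\frac{n\left[(1-\zeta^2)^2+2(1+\zeta^2)(\xi-1)^2\right]+2(1-\zeta^2)(\xi^2-1)}{(\xi^2-\zeta^2)^2}=1+\frac{n\pi^2}8,\\
b_7&=\iint\left[\frac8{(1+\xi)^2}-\frac{8(1-\zeta^2)}{(1+\xi)(\xi^2-\zeta^2)}+\frac{4(1-\zeta^2)^2}{(\xi^2-\zeta^2)^2}\right]=8-\frac{\pi^2}2 .
\end{aligned}\tag{29}
$$

## V. Scaling and critical exponents

The double logarithms add up to $\sum d_i=1/2$. Thus, up to an $L$-independent factor,

$$
\frac\tau r=1+\epsilon L+\epsilon^2\Big(\frac{L^2}2-bL\Big)+O(\epsilon^3),\qquad b=\sum_{i=1}^7b_i .
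$$

This is the expansion of a pure power, as scaling requires. The graphs without and with photons contribute, respectively,

$$
b_1+b_4+b_6=4-\frac{3n}2+\frac{n^2}3+\frac{(n-1)\pi^2}8,\qquad b_2+b_3+b_5+b_7=9+\frac{8n}3-\frac{3\pi^2}4 .\tag{30}
$$

We arrive at our main result,

$$
\boxed{\ \frac1\gamma=1-\epsilon+\left[13+\frac{7n}6+\frac{n^2}3-\frac{(7-n)\pi^2}8\right]\epsilon^2+O(\epsilon^3).\ }\tag{31}
$$

To pass to $\nu$ we need the anomalous dimension,

$$
\eta=1+\frac{n+5}3\epsilon+\left[\frac{11n^2-20n-453}{54}+\frac{(74+7n)\pi^2}{48}\right]\epsilon^2+O(\epsilon^3).\tag{32}
$$

This exponent is already known at this order [7,8,14], and Appendix C gives it for general $n$. From $1/\nu=(2-\eta)/\gamma$ we obtain

$$
\boxed{\ \frac1\nu=1-\frac{n+8}3\epsilon+\left[\frac{1245+101n+7n^2}{54}-\frac{(116+n)\pi^2}{48}\right]\epsilon^2+O(\epsilon^3).\ }\tag{33}
$$

At $n=2$, Eqs. (31) and (33) become Eqs. (3) and (4). For the Néel transition, $n=3$,

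$$
\frac1\nu=1-\frac{88}{3\pi^2N}+\frac{4(1432-119\pi^2)}{3\pi^4N^2}+O(N^{-3}).\tag{34}
$$

In addition to the exponentiation of the logarithms, the calculation passes the following checks.

**First order.** The $1/N$ terms agree with Refs. [4,6–8].

**Ungauged models.** Without the photon, write $\eta=1+(n-3)\epsilon/3+\eta_2\epsilon^2$ and $1/\nu=1-n\epsilon/3+\nu_2\epsilon^2$. Scaling requires $b=\nu_2+\eta_2+1-n/3$. The published coefficients, converted to our normalization, give:

| $n$ | $\eta_2$ | $\nu_2$ | implied $b$ |
|---|---|---|---|
| 1 [9] | $(304-27\pi^2)/432$ | $(632+27\pi^2)/432$ | $17/6$ |
| 2 [10] | $17/54$ | $(364+27\pi^2)/216$ | $7/3+\pi^2/8$ |
| 3 [11] | $(16+3\pi^2)/48$ | $(104+9\pi^2)/48$ | $5/2+\pi^2/4$ |

All three values coincide with the first sum in Eq. (30).

**Gauge sector.** At $n=1$, the constant $-2n\epsilon/9$ in Eq. (19) is the known correction to the current correlator of the Gross–Neveu model [15]. The derivation of Eq. (32) uses the kernel $K_A$ and the vertex $\Gamma_{\mu\nu}$. At $n=3$ its second-order term is $(95\pi^2-368)/(3\pi^4N_f^2)$, which is exactly the result of Ref. [8].

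## VI. Mass and width of the light resonances

We now return to $n=2$. The mass of the resonance obeys Eq. (2) with

$$
\frac1\nu\simeq1-\frac{2.702}N+\frac{2.005}{N^2}.
$$

The ladder value is $\omega\simeq1-2.16/N-2.18/N^2$, so its second-order term has the wrong sign. For the flavor numbers at which the valence-bond transition was observed [5], the truncated series give the following values of $1/\nu$:

| $N$ | ladder | order $1/N$ | order $1/N^2$ |
|---|---|---|---|
| 4 | not real | 0.32 | 0.45 |
| 6 | 0.54 | 0.55 | 0.61 |
| 8 | 0.68 | 0.66 | 0.69 |

The shape of the resonance follows from Eq. (14). At $n=2$ the function $w$ drops out of $K_S$. The scalar-exchange part of $\Sigma(q)-\Sigma(0)$ is then elementary:

$$
\frac\epsilon3\left[\frac1{q^2}\int_0^qdk\,\frac{(q-k)^3}{k+r}-qL\right].
$$

We add the photon part and set $y=q/m$, with $m=r[1-\epsilon(7L/3+a_0^A)]$. The cutoff disappears, and

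$$
\begin{aligned}
\frac{\Delta_S(0)}{\Delta_S(q)}&=1+y+\frac\epsilon3\,y\,[f(y)-8\ln y]+O(\epsilon^2),\\
f(y)&=\Big(1+\frac1y\Big)^3\ln(1+y)-\frac1{y^2}-\frac5{2y}-\frac{11}6 .
\end{aligned}\tag{35}
$$

To this order the ladder result (1) corresponds to $f=0$. The full function behaves as $f\simeq y/4$ at small $y$ and as $f\simeq\ln y$ at large $y$. The power of $q$ therefore crosses over from the QED₃ value $1-8\epsilon/3$ to the critical value $2-\eta=1-7\epsilon/3$.

We continue to timelike momenta by setting $y=-ix$, $x=p/m$. The imaginary part of $\Delta_S/\Delta_S(0)$ becomes $x/(1+x^2)+\rho(x)$, where

$$
\rho=\frac\epsilon3\left[8\,\frac{x(x^2-1)\ln x-\pi x^2}{(1+x^2)^2}-\frac{\tan^{-1}x}{x^2}-\frac{\ln(1+x^2)}{2x}+\frac1x+\frac{5x}{6(1+x^2)}-\frac{2x}{3(1+x^2)^2}\right].
$$

Following Ref. [2], we identify $m_\sigma$ with the position of the maximum and $\Gamma$ with the full width at half maximum. At $N=\infty$ the maximum lies at $x=1$, and the half-maximum points are $x_\pm=2\pm\sqrt3$. The correction $\rho$ shifts the maximum by $2\rho'(1)$. It shifts $x_\pm$ by $\pm(8x_\pm/\sqrt3)[\rho(x_\pm)-\rho(1)/2]$. It follows that

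$$
\frac\Gamma{m_\sigma}=2\sqrt3+\frac\epsilon3\left[32\ln(2+\sqrt3)+\Big(2\sqrt3+\frac83\Big)\pi+8\sqrt3-\frac{14\ln2}{\sqrt3}\right]\simeq3.464+\frac{18.82}N .\tag{36}
$$

Equation (1) gives $19.23$ for the last coefficient. At this order the ladder approximation is thus accurate for the relative width, although it is not accurate for the exponents.

## VII. Conclusion

We have calculated the exponents $\gamma$ and $\nu$ of the three-dimensional GNJL model, and of its one- and three-component analogues, at order $1/N^2$. They determine how the mass of the scalar resonance vanishes and how its height grows near the transition. We have also found the complete $1/N$ correction to the shape and width of the resonance.

The results are coefficients of an expansion around $N=\infty$. They do not determine the critical flavor number, and the truncated values in Sec. VI carry no error estimate. Since we worked directly in three dimensions, the new terms cannot be compared order by order with the expansion near four dimensions. Couplings that violate Eq. (6), such as the flavor-singlet mass, generate further graphs and are not covered.

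## Appendix A: Box diagram in a constant scalar field

Let $D_1,\dots,D_4$ be the denominators $p^2+M^2$ at $p=l,\ l+q,\ l+q+k,\ l+k$. They satisfy

$$
D_1-D_2+D_3-D_4=2q\cdot k .\tag{A1}
$$

The vertex $T_1$ commutes with the mass term, while the other $T_a$ reverse its sign. We set $\chi=1$ for $X=T_1$ and $\chi=0$ otherwise, and define $\chi'$ in the same way for $Y$. Let

$$
Q^2=q^2+4\chi M^2,\qquad Q'^2=k^2+4\chi'M^2,\qquad H=8\chi\chi'M^2 .
$$

For scalar vertices, the two traces in Eq. (11), divided by $4N$, give $2E$ and $\pm V$. The sign is positive for $X=Y$ and negative otherwise. Expressing the scalar products through the $D_i$ and using (A1), we get

$$
\begin{aligned}
E(\chi,\chi')&=\int_l\frac{(D_1-Q^2)(D_3-Q'^2)+D_2^2+(2q\cdot k-H)D_2}{2D_1D_2^2D_3},\\
V(\chi,\chi')&=\int_l\frac{2D_1D_3+2D_2D_4-H\sum_iD_i-2Z}{4D_1D_2D_3D_4},
\end{aligned}\tag{A2}
$$

where $Z=Q^2Q'^2-H(Q^2+Q'^2)+H^2/2$.

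Photon vertices are eliminated by the two-component identity $\gamma_\mu O\gamma_\mu=2\,{\rm tr}\,O-O$. This introduces one more integral,

$$
W(\chi)=\int_l\frac{(D_1+D_2-Q^2)(D_3+D_4-Q^2)}{D_1D_2D_3D_4}.
$$

The two box functions are

$$
\begin{aligned}
\mathcal B_S&=\sum_{a,b}\big\langle2E(\chi_a,\chi_b)+(2\delta_{ab}-1)V(\chi_a,\chi_b)\big\rangle,\\
\mathcal B_A&=\sum_a\big\langle4E(\chi_a,0)-2E(\chi_a,1)+V(\chi_a,1)-W(\chi_a)\big\rangle .
\end{aligned}\tag{A3}
$$

A term linear in $|M|$ could arise only when one fermion line has momentum of order $M$. For a single propagator this term vanishes, because the numerator is linear in the soft momentum and in $M$. For the doubled propagator in $E$ it is proportional to $\int_l(l^2/3+M^2)/(l^2+M^2)^2$, which is zero in dimensional regularization. Through order $M^2$ we therefore need only the even powers of $|M|$.

The even part of a bubble with momentum $p$ is $1/(8p)$. The triangle with masses $m_i$ is [16]

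$$
\frac{1}{8\pi\sqrt{\det\mathsf Y}}\tan^{-1}\frac{\sqrt{\det\mathsf Y}}{m_1m_2m_3+m_1\mathsf Y_{23}+m_2\mathsf Y_{13}+m_3\mathsf Y_{12}},\qquad \mathsf Y_{ij}=\frac{m_i^2+m_j^2+p_{ij}^2}2,
$$

where $p_{ij}$ is the momentum entering between lines $i$ and $j$. Its even part is $1/(16\sqrt{\det\mathsf Y})$.

Put $c=\cos\theta=q\cdot k/(qk)$, $s=\sin\theta$, $u_\pm=|q\pm k|$, and $\tilde u_\pm^2=u_\pm^2+4M^2s^2$. The even parts are then

$$
\int_l\frac1{D_1D_2D_3}=\frac1{8qk\tilde u_+},\qquad\int_l\frac1{D_1D_2^2D_3}=-\frac{c\,u_+^2}{8q^2k^2\tilde u_+^3}.\tag{A4}
$$

The second follows by differentiating with respect to $m_2^2$. Equation (A1) reduces the integral with four denominators to triangles. We obtain

$$
\begin{aligned}
16E&=\frac1{u_+}+\frac{2c-H/(qk)}{\tilde u_+}-\frac{Q^2Q'^2}{q^2k^2}\frac{c\,u_+^2}{\tilde u_+^3},\\
16V&=\sum_\pm\Big[\frac1{u_\pm}-\frac H{qk\tilde u_\pm}\Big]-\frac Z{q^2k^2c}\Big(\frac1{\tilde u_-}-\frac1{\tilde u_+}\Big),\\
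8W&=\frac2k+\sum_\pm\Big[\frac1{u_\pm}-\frac{2Q^2}{qk\tilde u_\pm}\Big]+\frac{Q^4}{q^2k^2c}\Big(\frac1{\tilde u_-}-\frac1{\tilde u_+}\Big).
\end{aligned}\tag{A5}
$$

The required angular averages are

$$
\begin{gathered}
\Big\langle\frac1{u_+}\Big\rangle=\frac1P,\qquad\Big\langle\frac c{u_+}\Big\rangle=-\frac t{3P},\qquad\Big\langle\frac{s^2}{u_+^3}\Big\rangle=\frac2{3P^3},\qquad\Big\langle\frac{cs^2}{u_+^3}\Big\rangle=-\frac{2t}{5P^3},\\
\Big\langle\frac1c\Big(\frac1{u_-}-\frac1{u_+}\Big)\Big\rangle=\frac{2w}P,\qquad\Big\langle\frac{s^2}c\Big(\frac1{u_-^3}-\frac1{u_+^3}\Big)\Big\rangle=\frac{2\bar w}{P^3}.
\end{gathered}\tag{A6}
$$

With $\kappa=P^2(\chi/q^2+\chi'/k^2)$, the expansion through $M^2$ reads

$$
\begin{aligned}
16P\langle E\rangle&=1-\frac t3+\frac{M^2}{P^2}\Big[-\frac{4t}5-\frac{8\chi\chi'}t+\frac{4t\kappa}3\Big],\\
16P\langle V\rangle&=2-2w+\frac{M^2}{P^2}\Big[4\bar w-8w\kappa+16\chi\chi'\Big(w+\frac w{t^2}-\frac1t\Big)\Big],\\
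16P\langle W\rangle&=4+\frac{4P}k-\frac{8q}k+\frac{4q^2w}{k^2}+\frac{M^2}{P^2}\Big[\frac{32q}{3k}-\frac{8q^2\bar w}{k^2}+32\chi\Big(\frac{P^2w}{k^2}-\frac1t\Big)\Big].
\end{aligned}\tag{A7}
$$

Substitution in (A3) yields Eqs. (13) and (24).

The radial integrals over $0<t<1$ used in the text are

$$
\begin{gathered}
\int\Big(1+\frac1t\Big)w=\frac{\pi^2}8,\qquad{\rm f.p.}\!\int\Big(t+\frac1{t^2}\Big)w=0,\\
\int(1+t)\bar w=1,\qquad\int\Big(t^2+\frac1t\Big)\bar w=\frac12+\frac{\pi^2}8,\\
\int\Big(t^2w+\frac{w-t}{t^3}\Big)=\frac14-\frac{\pi^2}{16},\qquad{\rm f.p.}\!\int\Big(t^3w+\frac{w-t}{t^4}\Big)=\frac13 .
\end{gathered}\tag{A8}
$$

They follow from the substitution $t=\sinh z$, for which $w\,dt=z\,dz$, and integration by parts. The only nonelementary input is Landen's value $\int_0^{z_0}z\,dz/\sinh z=\pi^2/8-z_0^2/2$, where $\sinh z_0=1$.

## Appendix B: Triangle diagrams

At order $M$, Eq. (6) leaves only the $\phi\phi\phi$ and $\phi_1AA$ vertices. Let $l_i$ be the momentum of the fermion line opposite to vertex $i$.

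For three scalars, a mass insertion on line 1 gives

$$
J_1=-\int_l\frac{l_2\cdot l_3}{l_1^2l_2^2l_3^2}=\frac{k_1-k_2-k_3}{16k_2k_3}.
$$

It comes with the flavor factor $2N(\delta_{b1}\delta_{ac}+\delta_{c1}\delta_{ab}-\delta_{a1}\delta_{bc})$. We sum over the three insertions and the two orientations of the loop. Since $J_2+J_3-J_1=-g_1/16$,

$$
\Gamma_{abc}=\frac{NM}2\left(g_1\delta_{a1}\delta_{bc}+g_2\delta_{b1}\delta_{ac}+g_3\delta_{c1}\delta_{ab}\right).\tag{B1}
$$

For one scalar and two photons the trace gives $\Gamma_{\mu\nu}=-8NMX_{\mu\nu}$, where

$$
X_{\mu\nu}=\int_l\frac{(2l+k_2)_\mu(2l-k_3)_\nu+k_{3\mu}k_{2\nu}-\delta_{\mu\nu}(l^2+k_2\cdot k_3)}{l^2(l+k_2)^2(l-k_3)^2}.\tag{B2}
$$

Let $e_\perp$ be the unit normal to the plane of the momenta, and let $e_i=e_\perp\times k_i/|k_i|$. Transversality and reflection symmetry imply

$$
X_{\mu\nu}=X_\perp e_{\perp\mu}e_{\perp\nu}+X_\parallel e_{2\mu}e_{3\nu}.
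$$

Tensor reduction, with $(i,j,m)$ running over cyclic permutations, gives

$$
\int_l\frac{(l\cdot e_\perp)^2}{l_1^2l_2^2l_3^2}=\frac{\sum k_i(k_j^2+k_m^2-k_i^2)-2k_1k_2k_3}{16k_s\prod(k_j+k_m-k_i)}=\frac1{16k_s}.
$$

This fixes $X_\perp$. The trace

$$
8X_{\mu\mu}=\frac{k_2+k_3-k_1}{k_2k_3}-\frac{e_2\cdot e_3}{k_1}
$$

then fixes $X_\parallel$. The result is

$$
8X_\perp=\frac2{k_s}-\frac{g_1}2,\qquad8X_\parallel=-\frac2{k_s}.\tag{B3}
$$

Squaring (B1) and (B3) gives Eq. (27).

The integrals in Eq. (29) are evaluated by expanding in $\zeta^2/\xi^2$ and summing term by term:

$$
\begin{gathered}
\iint\frac{(1-\zeta^2)(\xi^2-1)}{(\xi^2-\zeta^2)^2}=\iint\frac{(1+\zeta^2)(\xi-1)^2}{(\xi^2-\zeta^2)^2}=\sum_{j\ge0}\frac{4(j+1)}{(2j+1)^2(2j+3)^2}=\frac12,\\
\iint\frac{(1-\zeta^2)^2}{(\xi^2-\zeta^2)^2}=\iint\frac{1-\zeta^2}{(1+\xi)(\xi^2-\zeta^2)}=\frac{\pi^2}8-1 .
\end{gathered}\tag{B4}
$$

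## Appendix C: The anomalous dimension

Here we recover $\eta$ from the same vertices. Set $r=0$, restrict the boson momenta to $\mu<k<\Lambda$, and let $\ell=\ln(\Lambda/\mu)$. For $p,M\ll\mu$ the inverse fermion propagator is $iZ_1\hat p+Z_MMT_1$. The running of the mass gives

$$
\ln(Z_M/Z_1)=\tfrac12(\eta-1)\ell+{\rm const}.
$$

With the propagators (9), one loop yields $Z_1=1+\epsilon z_1\ell/3$ and $Z_M=1+\epsilon z_2\ell$, where $z_1=(n+2)/4$ and $z_2=(n+4)/4$. Four classes of graphs contribute to the coefficient of $\epsilon^2\ell$ in $\ln(Z_M/Z_1)$.

**Rainbow graphs.** At fermion momentum $l$, the inner loop has $\ell$ replaced by $\ln(\Lambda/l)+4/3$ in $Z_1$ and by $\ln(\Lambda/l)+1$ in $Z_M$. The outer integration gives

$$
z_2^2-\frac89z_1z_2+\frac{z_1^2}{27}=\frac{n^2+19n+61}{108}.\tag{C1}
$$

**Boson self-energies.** Equations (17)–(19) give

$$
\frac{3-n}6(a_0^S+a_0^A)-\frac43\Big(\frac{23}9-\frac{\pi^2}4-\frac{2n}9\Big)=\frac{n^2-32n-185}{108}+\frac{(5+n)\pi^2}{24}.\tag{C2}
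$$

**Crossed graphs.** The fermion momenta are $l_1$, $l_2=l_1+l_3$, and $l_3$. The spin algebra leaves the structures $O=S_1S_2S_3$ and $O'=\frac12S_1\,{\rm tr}(S_2S_3)$. They appear as $O$, $O-4O'$, and $5O-8O'$ for zero, one, and two photons.

We integrate with the measure $d\ln l_1\,d\ln l_3$ and average over angles. The factors $l_1\!\cdot l_3/l_2^2$ and $(l_1\!\cdot l_3)(l_2\!\cdot l_3)/(l_2^2l_3^2)$ then give single logarithms with coefficients $-1$ and $-2/9$. The factors $l_1\!\cdot l_2/l_2^2$, $l_2\!\cdot l_3/l_2^2$, and their product give none. Hence $O\to M-i\hat p/3$, with the mass on the middle line, and $O'\to-5i\hat p/27$. Including the flavor factors, we find

$$
\left[\frac{n^2-6n+4}{16}-\frac{n(2-n)}{48}\right]+\left[\frac{n-2}4+\frac{11n}{108}\right]-\frac{35}{27}=\frac{9n^2-7n-167}{108}.\tag{C3}
$$

**Triangles attached to the fermion line.** The vertex (B1) is multiplied by $k_1\!\cdot k_3/(k_1^2k_3^2)$, where line 2 is the middle one. Its flavor contraction is $n(g_1+g_3)+(2-n)g_2$. The vertex (B2) is contracted with

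$$
\frac12{\rm tr}\left[\frac{\gamma_\mu\hat k_2\hat k_3\gamma_\nu}{k_2^2k_3^2}+\frac{2\hat k_1\gamma_\mu\hat k_3\gamma_\nu}{k_1^2k_3^2}\right].
$$

With $u=\xi^2-1$ and $v=1-\zeta^2$, the two contributions are

$$
\begin{gathered}
-\iint\frac{(v-u)[2n(\xi-1)+(2-n)v]}{(u+v)^3}=\frac12-\frac{(2-n)\pi^2}{32},\\
-8\iint\left[\frac{(\xi-1)(v-2)}{(u+v)^2}-\frac{v(v-u+uv)}{(u+v)^3}\right]=\frac{5\pi^2}8-2 .
\end{gathered}\tag{C4}
$$

They are evaluated in the same way as (B4). Twice the sum of (C1)–(C4) is the coefficient of $\epsilon^2$ in Eq. (32).
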